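\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\title[Exact formulas for the $G$-stable rank]{Exact formulas for the $G$-stable rank\\ and the border subrank of tight tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LP}{{\bf LP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\ssrk}{\operatorname{ssrk}}
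\newcommand{\GR}{\operatorname{GR}}
\newcommand{\bQ}{\underline{\operatorname{Q}}}
\newcommand{\vv}{\operatorname{val}_t}

\begin{document}

\begin{abstract}
Derksen proved that the $G$-stable rank of a tensor of order $d$ agrees with the slice rank up to a factor $d/2$, and that over $\C$ it is the value of a maximization problem. We sharpen this to a min-max theorem over every perfect field: the $G$-stable rank is both a minimum of normalized slice ranks and a maximum of normalized sizes of semi-stable restrictions. For $d=3$, every tensor has a semi-stable restriction of size proportional to its slice rank, and every tight tensor has border subrank at least one tenth of its $G$-stable rank. This determines the border subrank of the cap set tensors up to a constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Ranks of tensors}
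We will give two exact formulas for the $G$-stable rank and compare it with the border subrank. Throughout, $K$ is a perfect field, $d\geq 3$, and $v$ is a nonzero tensor in $V=V_1\otimes\cdots\otimes V_d$, where $\dim V_i=n_i$. We put $G=\GL(V_1)\times\cdots\times\GL(V_d)$. Following \cite{Derksen}, we write $[j_1,\dots,j_d]$ for a product of basis vectors, $\boxplus$ for the direct sum and $\boxtimes$ for the Kronecker product.

A {\em slice} in direction $i$ is a tensor in $V_1\otimes\cdots\otimes x\otimes\cdots\otimes V_d$ for some $x\in V_i$. Fix a weight $\alpha\in\Q_{>0}^d$. We omit $\alpha$ from the notation when $\alpha=(1,\dots,1)$.

\begin{definition}
The {\em slice rank} $\srk_\alpha(v)$ is the least value of $\sum_i\alpha_ir_i$ such that $v$ is a sum of slices, $r_i$ of which have direction $i$. The {\em $G$-stable rank} is
$$
\rk^G_\alpha(v)=\inf_{g(t)}\frac{\sum_{i}\alpha_i\vv(\det g_i(t))}{\vv(g(t)\cdot v)}.
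$$
Here $\vv$ is the order of vanishing at $t=0$, each $g_i(t)$ is a nonsingular $n_i\times n_i$ matrix over $K[[t]]$, and we require that $\vv(g(t)\cdot v)>0$.
\end{definition}

Derksen introduced the $G$-stable rank and proved in \cite[Corollary 3.7, Proposition 4.9]{Derksen} that
\begin{equation}\label{eq:D1}
\rk^G(v)\leq \srk(v)\leq \tfrac d2\rk^G(v).
\end{equation}
For $K=\C$ he also proved \cite[Theorem 5.2]{Derksen} that
\begin{equation}\label{eq:D2}
\rk^G_\alpha(v)=\sup_{g\in G}\min_i\frac{\alpha_i\|g\cdot v\|^2}{\|\Phi_i(g\cdot v)\|_\sigma^2},
\end{equation}
where $\Phi_i$ is the $i$-th flattening and $\|\cdot\|_\sigma$ is the spectral norm. Sakabe, Do\u{g}an and Walter \cite{SDW}, building on work of Hirai, have placed (\ref{eq:D2}) in a general duality theory for moment polytopes, again over $\C$. Cohen and Moshkovitz \cite{CM} used (\ref{eq:D1}) to compare the slice rank with the geometric rank for $d=3$.

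\subsection{A min-max theorem}
Let $K^N$ have the basis $[0],\dots,[N-1]$, and define
$$
P_N=\sum_{a_1+\cdots+a_d=N-1}[a_1,\dots,a_d]\in (K^N)^{\otimes d}.
$$
We will show that (\ref{eq:D1}) is the case $N=1$ of the inequalities
\begin{equation}\label{eq:A}
N\rk^G(v)\leq\srk(v\boxtimes P_N)\leq\big(N-1+\tfrac d2\big)\rk^G(v),
\end{equation}
in which the ratio of the two bounds tends to $1$ (Theorem~\ref{theo:min}).

A {\em restriction} of $v$ is a tensor $(A_1\otimes\cdots\otimes A_d)v$ with linear maps $A_i$. A tensor is {\em semi-stable} if $0$ is not in the closure of its orbit under the product of the special linear groups. Restrictions and orbits are always taken over the algebraic closure $\overline K$.

\begin{definition}
The {\em semi-stable subrank} $\ssrk_\alpha(v)$ is the largest $m\in\Q_{>0}$ for which $v$ has a semi-stable restriction of size $\frac m{\alpha_1}\times\cdots\times\frac m{\alpha_d}$. It is $0$ if there is no such $m$.
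\end{definition}

Thus $\ssrk(v)$ is the analog of the size of a largest invertible submatrix. Our main result on general tensors is the identity
\begin{equation}\label{eq:B}
\max_{k\geq1}\frac{\ssrk_\alpha(v^{\boxplus k})}{k}=\rk^G_\alpha(v)=\min_{N\geq1}\frac{\srk_\alpha(v\boxtimes P_N)}{N}
\end{equation}
(Theorems~\ref{theo:min} and~\ref{theo:max}). Both extrema are attained. The left side is a maximization formula which, unlike (\ref{eq:D2}), holds in every characteristic. It is modeled on the blow-up formula for the non-commutative rank \cite{IQS}. The right side resembles Musta\c{t}\u{a}'s formula for the log canonical threshold in terms of jet schemes \cite{Mustata}.

\begin{example}
The complex tensor $v=[2,1,1]+[1,2,1]+[1,1,2]$ has $G$-stable rank $\frac32$ \cite[Example 4.5]{Derksen}. So (\ref{eq:A}) gives $\srk(v\boxtimes P_2)=3$. The tensor $v\boxplus v$ restricts to
$$
[3,1,1]+[1,3,1]+[1,1,3]+[3,2,2]+[2,3,2]+[2,2,3].
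$$
Each flattening of this restriction has three orthogonal rows of equal length, so it is semi-stable. Hence the extrema in (\ref{eq:B}) are attained for $k=N=2$.
\end{example}

\subsection{Tensors of order three}
For $d=3$, one copy of $v$ is enough on the left side of (\ref{eq:B}) if we allow a constant factor. We have
$$
\ssrk(v)\geq\tfrac1{24}\srk(v)-60
$$
(Theorem~\ref{theo:onecopy}). Related results on subtensors of large slice rank are in \cite{Subtensors}. Semi-stability is stronger than having full slice rank, as Example~\ref{ex:sharp} shows.

The most useful semi-stable tensor is the unit tensor $\sum_{j=1}^m[j,\dots,j]$. The {\em border subrank} $\bQ(v)$ is the largest $m$ for which this tensor is in the Zariski closure of the set of restrictions of $v$. Since semi-stability is an open condition, $\bQ(v)\leq\ssrk(v)\leq\rk^G(v)$.

\begin{definition}[\cite{Strassen91}]
The tensor $v$ is {\em tight} if the spaces $V_i$ have bases, each indexed by a set of integers, such that $s_1+\cdots+s_d=0$ whenever $[s_1,\dots,s_d]$ occurs in $v$.
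\end{definition}

Matrix multiplication tensors and the tensors $P_N$ are tight, and so are Kronecker products of tight tensors. For every tight tensor of order three we prove that
\begin{equation}\label{eq:C}
\tfrac1{15}\srk(v)\leq\tfrac1{10}\rk^G(v)\leq\bQ(v)\leq\rk^G(v)\leq\srk(v)
\end{equation}
(Theorem~\ref{theo:tight}). It follows from Strassen's work \cite{Strassen91} that these ranks have the same exponential growth rate on the Kronecker powers of a fixed tight tensor. Bounds of the correct order for a single tensor were known for particular families, such as matrix multiplication \cite{Strassen87,KMZ} and certain other algebras \cite{CGZ}. The inequalities (\ref{eq:C}) apply to each tight tensor, with absolute constants.

Neither hypothesis can be dropped. A generic $n\times n\times n$ tensor has $G$-stable rank $n$ and border subrank $O(\sqrt n)$ \cite{BCDR}. The tight tensor $\sum_{i,j=1}^n[i,i,j,j]$ of order four has $G$-stable rank $n$ \cite[Proposition 3.4]{Derksen} and border subrank $1$.

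\subsection{The Cap Set Problem}
Let $K=\F_3$ and $u=\sum_{a+b+c=0}[a,b,c]$, where $a,b,c\in\F_3$. A cap set in $\F_3^n$ has at most $\bQ(u^{\boxtimes n})$ elements. Derksen improved the bound of Ellenberg and Gijswijt \cite{EG} by estimating $\rk^G(u^{\boxtimes n})$. Jiang \cite{Jiang} showed that this estimate has order $\theta^n/\sqrt n$, where $\theta=2.7551\ldots$. We will show that
$$
\bQ(u^{\boxtimes n})=\Theta(\theta^n/\sqrt n)
$$
(Corollary~\ref{cor:cap}). So no other upper bound for the border subrank of $u^{\boxtimes n}$ can improve on the $G$-stable rank by more than a constant factor.

\section{The $G$-stable rank and the slice rank}
\subsection{Known results}
Given bases of the $V_i$, let $S=\supp(v)$ be the set of all $s$ for which $[s_1,\dots,s_d]$ occurs in $v$. The linear program $\LP_\alpha(S)$ minimizes $\sum_{i,j}\alpha_ix(i,j)$ subject to
$$
x(i,j)\geq0\quad\mbox{for all $i,j$},\qquad \sum_{i=1}^dx(i,s_i)\geq1\quad\mbox{for all $s\in S$}.
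$$
Its value is the rational number $\rk^T_\alpha(v)$. We need the following facts.

\begin{theorem}[{\cite[2.3--2.6, 4.2, 4.4]{Derksen}}]\label{theo:known}\
\begin{enumerate}
\item[(a)] We have $\rk^G_\alpha(v)\leq\rk^T_\alpha(v)$, with equality for a suitable choice of bases over $K$.
\item[(b)] The number $\rk^G_\alpha(v)$ is the same over $K$ and over $\overline K$.
\item[(c)] If $\beta=(\frac1{n_1},\dots,\frac1{n_d})$, then $v$ is semi-stable if and only if $\rk^G_\beta(v)=1$.
\item[(d)] Let $p,q$ be positive integers with $q\alpha\in\Z^d$ and $\rk^G_\alpha(v)\geq p/q$. Let $u_i\in V_i^{n_i}$ be a basis of $V_i$. Then $0$ is not in the closure of the $G$-orbit of
$$
(v^{\otimes p}\otimes1,u_1,\dots,u_d)\in\big(V^{\otimes p}\otimes{\textstyle\det^{-q\alpha}}\big)\oplus V_1^{n_1}\oplus\cdots\oplus V_d^{n_d},
$$
where $\det^{\beta}$ denotes the character $g\mapsto\prod_i\det(g_i)^{\beta_i}$.
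\end{enumerate}
\end{theorem}

The next lemma is the basis of Lov\'asz's theorem on covers of $d$-partite hypergraphs (see \cite{AHK}). A version of it is also used in Derksen's proof of (\ref{eq:D1}).

\begin{lemma}\label{lem:gamma}
There are random variables $\gamma_1,\dots,\gamma_d$, each uniform on $[0,1]$, whose sum is $d/2$ almost surely.
\end{lemma}
\begin{proof}
Let $\xi$ be uniform on $[0,1]$, and let $\{\cdot\}$ be the fractional part. Use pairs $(\xi,1-\xi)$, together with one triple $(\xi,\{\xi+\frac12\},\{-2\xi\})$ if $d$ is odd.
\end{proof}

\subsection{The $G$-stable rank as a minimum of slice ranks}

\begin{theorem}\label{theo:min}
For all $N\geq1$ we have
$$
N\rk_\alpha^G(v)\leq\srk_\alpha(v\boxtimes P_N)\leq\big(N-1+\tfrac d2\big)\rk_\alpha^G(v).
$$
The first inequality is an equality for all sufficiently divisible $N$.
\end{theorem}
\begin{proof}
Choose bases with $\rk^T_\alpha(v)=\rk^G_\alpha(v)$, and let $x$ be a rational optimal solution of $\LP_\alpha(S)$. Suppose that $x'(i,j)$ are nonnegative integers with $\sum_ix'(i,s_i)\geq N$ for all $s\in S$. If $s\in S$ and $a_1+\cdots+a_d=N-1$, then $a_i<x'(i,s_i)$ for some $i$. So $v\boxtimes P_N$ is a sum of slices, one for each basis vector $[j]\otimes[a]\in V_i\otimes K^N$ with $a<x'(i,j)$. This gives
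\begin{equation}\label{eq:cover}
\srk_\alpha(v\boxtimes P_N)\leq\sum_{i,j}\alpha_ix'(i,j).
\end{equation}
If $Nx$ is integral we can take $x'=Nx$, and the right side is $N\rk^G_\alpha(v)$. In general, put $M=N-1+\frac d2$ and $x'(i,j)=\lfloor Mx(i,j)+\gamma_i\rfloor$, with $\gamma_i$ as in Lemma~\ref{lem:gamma}. For $s\in S$ we have
$$
\sum_ix'(i,s_i)>M+\tfrac d2-d=N-1,
$$
so (\ref{eq:cover}) applies. The expected value of its right side is $M\rk^G_\alpha(v)$. This proves the upper bound.

For the lower bound we may assume that $K=\overline K$, by Theorem~\ref{theo:known}(b) and because extending the field cannot increase the slice rank. Let $R=K[t]/(t^N)$. We identify $v\boxtimes P_N$ with the multilinear form on $\prod_i(V_i^\star\otimes R)$ that sends $(f_1,\dots,f_d)$ to the coefficient of $t^{N-1}$ in $v(f_1,\dots,f_d)$. A decomposition with $r_i$ slices in direction $i$ gives subspaces $E_i\subseteq V_i^\star\otimes R$ of codimension at most $r_i$ such that the form vanishes on $E_1\times\cdots\times E_d$.

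The tuples of subspaces with these dimensions and this vanishing property form a nonempty projective variety. The connected commutative group
$$
\{(c_1,\dots,c_d)\in(1+tR)^d\mid c_1c_2\cdots c_d=1\}
$$
preserves the form, so it acts on this variety. By Borel's fixed point theorem we may assume that $(E_1,\dots,E_d)$ is fixed. The group surjects onto each factor $1+tR$, so each $E_i$ is closed under multiplication by $1+t$, and hence by $t$.

The preimage $L_i$ of $E_i$ in $V_i^\star\otimes K[[t]]$ is therefore a $K[[t]]$-submodule of codimension at most $r_i$. Let $g_i(t)$ be a matrix whose rows form a basis of $L_i$. Then $\vv(\det g_i(t))\leq r_i$. For $f_i\in L_i$, the coefficient of $t^{N-1}$ in $v(f_1,\dots,f_d)$ is zero. Replacing $f_1$ by $t^af_1$ shows that all lower coefficients are zero as well. So $\vv(g(t)\cdot v)\geq N$, and $N\rk^G_\alpha(v)\leq\sum_i\alpha_ir_i$.
\end{proof}

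\begin{example}\label{ex:sharp}
Taking $v=[1,\dots,1]$ gives $\srk(P_N)=N$. If $h=2(N-1)/d$ is a positive integer, then $x(i,a)=\max\{h-a,0\}/(N-1)$ is feasible for the support of $P_N$, so $\rk^G(P_N)\leq h+1$. For large $N$, the tensor $P_N$ therefore has full slice rank without being semi-stable. It also follows that the constant $\frac d2$ in Theorem~\ref{theo:min} cannot be lowered.
\end{example}

\section{The $G$-stable rank and semi-stable restrictions}
In this section we work over $\overline K$, which is harmless by Theorem~\ref{theo:known}(b).

\subsection{Filtrations}
A {\em filtration} of a vector space $W$ is a function $\varphi:W\to\Z\cup\{\infty\}$, finite on $W\setminus\{0\}$, such that every set $\{x\mid\varphi(x)\geq c\}$ is a subspace. A basis is {\em adapted} if each of these subspaces is spanned by basis vectors. The {\em degree} $\deg\varphi$ is the sum of the values of $\varphi$ on an adapted basis. The following facts are standard.
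\begin{enumerate}
\item[(F1)] The sum of the values of $\varphi$ on any basis is at most $\deg\varphi$.
\item[(F2)] A subspace $W'$ gets a filtration by restriction, and $W/W'$ gets one by maximizing over preimages. An adapted basis of $W'$, together with maximizing lifts of an adapted basis of $W/W'$, is an adapted basis of $W$. In particular, degrees add.
\item[(F3)] Filtrations $\varphi_i$ of $W_i$ give a filtration $\varphi$ of $W_1\otimes\cdots\otimes W_d$. Products of adapted bases are adapted to it, and $\varphi(x_1\otimes\cdots\otimes x_d)=\sum_i\varphi_i(x_i)$. This construction is compatible with subspaces and with direct sums.
\end{enumerate}
If $W$ has the ordered basis $[1],\dots,[n]$, then we put
$$
\varphi\langle j\rangle=\max\big\{\varphi(x)\mid x\in[j]+\operatorname{span}([1],\dots,[j-1])\big\}.
$$
By (F2), vectors that attain these maxima form an adapted basis.

Filtrations of degree $0$ come from $1$-parameter subgroups of $\SL(W)$. In this language, Kempf's theorem on optimal $1$-parameter subgroups reads as follows.

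\begin{theorem}[{\cite[Theorem 3.4, Corollary 3.5]{Kempf}}]\label{theo:Kempf}
If a nonzero tensor $w\in W_1\otimes\cdots\otimes W_d$ is not semi-stable, then there are filtrations $\psi_i$ of $W_i$ of degree $0$ with $\psi(w)>0$. They can be chosen invariant under the stabilizer of $w$ in $\SL(W_1)\times\cdots\times\SL(W_d)$.
\end{theorem}

\subsection{The $G$-stable rank as a maximum}
We first extract a numerical certificate from Theorem~\ref{theo:known}(d). The passage to a highest weight vector is familiar from the theory of moment polytopes \cite{Brion}.

\begin{lemma}\label{lem:certificate}
Let $r=\rk^G_\alpha(v)$. There are a nonzero restriction $v'\in V'_1\otimes\cdots\otimes V_d'$ of $v$, ordered bases of the $V_i'$, and rational numbers $0<\pi(i,j)\leq\alpha_i/r$ with $\sum_j\pi(i,j)=1$, such that
\begin{equation}\label{eq:certificate}
\varphi(v')\leq\sum_{i=1}^d\sum_{j=1}^{\dim V_i'}\pi(i,j)\,\varphi_i\langle j\rangle
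\end{equation}
for all filtrations $\varphi_i$ of $V_i'$.
\end{lemma}
\begin{proof}
Write $r=p/q$ with $q\alpha\in\Z^d$. Invariants of a reductive group separate disjoint closed invariant sets in every characteristic \cite{MFK}. So there is a $G$-invariant polynomial $J$ with $J(0)=0$ that is nonzero at the point in Theorem~\ref{theo:known}(d). We may take $J$ homogeneous in each of the $d+1$ summands. Its degree $e$ in the first summand is positive, since otherwise $J$ would not be invariant under scalar matrices. The polynomial $F(x,u)=J(x^{\otimes p}\otimes1,u)$ has degree $ep$ in $x\in V$, and
\begin{equation}\label{eq:F}
F(g\cdot x,g\cdot u)={\textstyle\det^{eq\alpha}}(g)F(x,u).
\end{equation}

Let $X=\overline{G\cdot v}$, and let $\mathcal M$ be the span of the functions $F(\cdot,u)$ on $X$. This is a nonzero finite dimensional $G$-module. It is spanned by the coefficients of $F$ as a polynomial in the entries of $u$. By (\ref{eq:F}), a tuple of diagonal matrices with entries $\tau(i,j)$, applied to $x$, multiplies such a coefficient by a monomial $\prod\tau(i,j)^{\mu(i,j)}$ with $\mu(i,j)\leq eq\alpha_i$. As the coefficients are polynomials of degree $ep$, every weight $\mu$ of $\mathcal M$ satisfies
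$$
0\leq\mu(i,j)\leq eq\alpha_i,\qquad\sum_j\mu(i,j)=ep.
$$
By the Lie--Kolchin theorem, there are a nonzero $f\in\mathcal M$ and such a weight $\mu$ with
\begin{equation}\label{eq:hwv}
f(b\cdot x)=f(x)\prod_{i,j}b_i(j,j)^{\mu(i,j)}
\end{equation}
for all $x\in X$ and all upper triangular $b\in G$. Choose $g\in G$ with $f(g\cdot v)\neq0$. Let $v'$ be the limit of $g\cdot v$ when the basis vectors with $\mu(i,j)=0$ are scaled to zero. Then $v'$ is a restriction of $v$, it lies in $X$, and $f(v')\neq0$ by (\ref{eq:hwv}). Let $V_i'$ be the span of the remaining basis vectors, and put $\pi=\mu/(ep)$ on them.

Given filtrations $\varphi_i$, choose vectors that attain the maxima $\varphi_i\langle j\rangle$. Let $\lambda_i(t)$ multiply them by $t^{\varphi_i\langle j\rangle}$ and fix the discarded basis vectors. Then $\lambda(t)$ is upper triangular and $\vv(\lambda(t)\cdot v')=\varphi(v')$. Since $f$ is homogeneous of degree $ep$, equation (\ref{eq:hwv}) gives
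\[
ep\,\varphi(v')\leq\vv f(\lambda(t)\cdot v')=\sum_{i,j}\mu(i,j)\varphi_i\langle j\rangle.\qedhere
\]
\end{proof}

\begin{theorem}\label{theo:max}
We have $\ssrk_\alpha(v^{\boxplus k})\leq k\rk^G_\alpha(v)$ for all $k\geq 1$, with equality for some $k$.
\end{theorem}
\begin{proof}
Let $r=\rk^G_\alpha(v)$. If $w$ is a restriction of $v^{\boxplus k}$, then $\srk_\alpha(w\boxtimes P_N)\leq k\srk_\alpha(v\boxtimes P_N)$, so $\rk^G_\alpha(w)\leq kr$ by Theorem~\ref{theo:min}. If $w$ is semi-stable of size $\frac m{\alpha_1}\times\cdots\times\frac m{\alpha_d}$, then $\rk^G_\alpha(w)=m$ by Theorem~\ref{theo:known}(c). This proves the inequality.

Now take $v'$ and $\pi$ from Lemma~\ref{lem:certificate}. Choose a positive integer $b$ such that all the numbers $m(i,j)=br\pi(i,j)/\alpha_i$ are integers. Then $1\leq m(i,j)\leq b$. In a space $U_{i,j}$ of dimension $m(i,j)$, choose vectors $z_{i,j,1},\dots,z_{i,j,b}$ such that any $m(i,j)$ of them form a basis. Put $U_i=\bigoplus_jU_{i,j}$, so that
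$$
\dim U_i=br/\alpha_i,\qquad \pi(i,j)=m(i,j)/\dim U_i.
$$
For $1\leq h\leq b$, define an injective map $A_{i,h}:V_i'\to U_i$ by $[j]\mapsto z_{i,j,h}$. We claim that every filtration $\psi$ of $U_i$ satisfies
\begin{equation}\label{eq:average}
\frac1b\sum_{h=1}^b\sum_j\pi(i,j)\,(\psi\circ A_{i,h})\langle j\rangle\leq\frac{\deg\psi}{\dim U_i}.
\end{equation}
Indeed, view $U_{i,j}$ as the subquotient $(U_{i,1}\oplus\cdots\oplus U_{i,j})/(U_{i,1}\oplus\cdots\oplus U_{i,j-1})$, with induced filtration $\psi^{(j)}$. Then $(\psi\circ A_{i,h})\langle j\rangle\leq\psi^{(j)}(z_{i,j,h})$. Averaging (F1) over all sets of $m(i,j)$ indices $h$ gives
$$
\frac{m(i,j)}b\sum_{h=1}^b\psi^{(j)}(z_{i,j,h})\leq\deg\psi^{(j)}.
$$
Summing over $j$ and using (F2) proves (\ref{eq:average}).

We place one copy of $v'$ at each point of the grid $L=\{1,\dots,b\}^3$. Let $\delta(i)=\min\{i,3\}$. Define $W_i$ as a direct sum of $b^2$ copies of $U_i$, one for each line of $L$ in the coordinate direction $\delta(i)$. For $l=(l_1,l_2,l_3)\in L$, use $A_{i,l_{\delta(i)}}$ to map $V_i'$ into the copy of $U_i$ that belongs to the line through $l$. Let $w_l\in W_1\otimes\cdots\otimes W_d$ be the resulting image of $v'$, and put $w=\sum_{l\in L}w_l$. Then $w$ is a restriction of $v^{\boxplus k}$ with $k=b^3$, and $\dim W_i=kr/\alpha_i$. Two lines in different directions share at most one point, so the $w_l$ lie in different summands of $W_1\otimes\cdots\otimes W_d$. In particular, $w\neq0$.

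Suppose that $w$ is not semi-stable, and take invariant filtrations $\psi_i$ as in Theorem~\ref{theo:Kempf}. Fix $i$, and write $\{1,2,3\}=\{\delta(i),i',c\}$. The coordinate $l_c$ is constant on the lines that index the summands of $W_i$ and of $W_{i'}$. Multiply the summands of $W_i$ by $t^{2l_c-b-1}$, and those of $W_{i'}$ by $t^{-(2l_c-b-1)}$. These two maps have determinant $1$, and together they fix $w$. The two choices of $c$ give a torus that acts on the $b^2$ summands of $W_i$ by distinct characters. So $\psi_i$ is the direct sum of its restrictions to these summands, and it follows that $\psi(w)=\min_l\psi(w_l)$.

By (F3), we can bound $\psi(w_l)$ by applying (\ref{eq:certificate}) to the pulled back filtrations of the $V_i'$. We average over $l$, and use (\ref{eq:average}) on each line in direction $\delta(i)$. This gives
$$
0<\psi(w)\leq\frac1{b^3}\sum_{l\in L}\psi(w_l)\leq\sum_{i=1}^d\frac{\deg\psi_i}{b^2\dim U_i}=0,
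$$
a contradiction. So $w$ is semi-stable and $\ssrk_\alpha(v^{\boxplus k})=kr$.
\end{proof}

\subsection{A single copy for $d=3$}
Let $d=3$, and view $v$ as a trilinear form on $V_1^\star\times V_2^\star\times V_3^\star$. A {\em zero block} of type $(e_1,e_2,e_3)$ is a triple of subspaces $E_i\subseteq V_i^\star$ of dimension $e_i\geq1$ such that $v$ vanishes on $E_1\times E_2\times E_3$.

\begin{lemma}\label{lem:block}
If an $m\times m\times m$ tensor $w$ is not semi-stable, then it has a zero block with $e_1+e_2+e_3\geq\frac32m$.
\end{lemma}
\begin{proof}
We may assume that $w\neq0$. Take bases adapted to the filtrations of Theorem~\ref{theo:Kempf}, with values $x(i,1)\leq\cdots\leq x(i,m)$. With $\gamma_i$ as in Lemma~\ref{lem:gamma}, each $e_i=\lceil m\gamma_i\rceil$ is uniform on $\{1,\dots,m\}$, and $\sum_ie_i\geq\frac32m$. The expected value of $\sum_ix(i,e_i)$ is $0$, so this sum is at most $0$ for some outcome. Since $\psi(w)>0$, the first $e_i$ dual basis vectors span a zero block.
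\end{proof}

For $f\in V_2^\star$ and $h\in V_3^\star$ we write $fh=v(\cdot,f,h)\in V_1$. A product of subspaces means the span of such products. The {\em geometric rank} $\GR(v)$ is the codimension of $\{(f,h)\mid fh=0\}$ in $V_2^\star\times V_3^\star$. It is at most $\min_in_i$, and it does not change if the three factors are permuted \cite{KMZ}. Over every perfect field we have $\srk(v)\leq3\GR(v)$ \cite{CM}.

\begin{theorem}\label{theo:onecopy}
Let $d=3$. If $m\geq34$ and $\GR(v)\geq8m+179$, then a generic $m\times m\times m$ restriction of $v$ is semi-stable. Consequently, $\ssrk(v)\geq\frac1{24}\srk(v)-60$ over every perfect field.
\end{theorem}
\begin{proof}
Fix a type with $1\leq e_i\leq m$ and $e_1+e_2+e_3\geq\frac32m$. The triples of $m$-dimensional subspaces $U_i\subseteq V_i^\star$ that contain a zero block of this type form a closed subset of a product of Grassmannians. By Lemma~\ref{lem:block}, it suffices to find one triple outside this subset. By symmetry we may assume that $e_1\geq e_2\geq e_3$. Then $e_1\geq m/2$ and $e_2\geq m/4$.

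Put $M=4m+90$. The locus $fh=0$ in $\PP(V_2^\star)\times\PP(V_3^\star)$ has codimension greater than $2(M-1)$. So for generic subspaces $W_2\subseteq V_2^\star$ and $W_3\subseteq V_3^\star$ of dimension $M$, we have $fh\neq0$ for all nonzero $f\in W_2$ and $h\in W_3$. Fix any $m$-dimensional $U_3\subseteq W_3$. We will choose $U_2\subseteq W_2$, and then let $U_1$ be spanned by a generic $m$-tuple in $V_1^\star$. Recall that the $a\times b$ matrices of rank at most $\rho$ have codimension $(a-\rho)(b-\rho)$.

Suppose first that $e_3\leq11$, and take any $U_2$. For each nonzero $h\in U_3$, the space $U_2h$ has dimension $m$. If there is a zero block with $h\in E_3$, then the pairing of $U_1$ with $U_2h$ has corank at least $e_1+e_2-m\geq\frac m2-11$. For fixed $h$, this condition on the $m$-tuple has codimension at least $(\frac m2-11)^2>m-1=\dim\PP(U_3)$. So a generic $U_1$ avoids it for all $h$.

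Now suppose that $e_3\geq12$, and put $e=e_2$. Let $Z\subseteq W_2^e$ be the set of linearly independent tuples $(f_1,\dots,f_e)$ such that
$$
\dim(f_1E+\cdots+f_eE)\leq\tfrac32m
$$
for some $12$-dimensional $E\subseteq U_3$. For such a tuple and such an $E$, let $N_j=f_1E+\cdots+f_jE$. Each $f_jE$ has dimension $12$, so $f_jE\cap N_{j-1}=0$ for at most $m/8\leq e/2$ indices $j$. For every other $j$ there is an $h\in\PP(E)$ with $f_jh\in N_{j-1}$. Multiplication by $h$ is injective on $W_2$. So once $E,f_1,\dots,f_{j-1}$ are given, such an $f_j$ lies in a set of dimension at most $\frac32m+11$. The choice of $E$ involves $12(m-12)<48e$ parameters. Considering each possible set of indices separately, we get
$$
\operatorname{codim}Z>\tfrac e2\big(M-\tfrac32m-11\big)-48e=e\big(\tfrac54m-\tfrac{17}2\big)\geq em.
$$
So $\dim Z<e(M-m)$. On the other hand, containing a given independent $e$-tuple is a condition of codimension $e(M-m)$ on $U_2\subseteq W_2$. Hence we can choose $U_2$ containing no tuple from $Z$.

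We now have $\dim E_2E_3>\frac32m$ for all $E_2\subseteq U_2$ and $E_3\subseteq U_3$ of dimensions $e_2$ and $e_3$. The pairs $(E_2,E_3)$ form a variety of dimension at most $m^2/2$. For each pair, a zero block requires the pairing of $U_1$ with $E_2E_3$ to have rank at most $m-e_1$. This condition has codimension $e_1(\dim E_2E_3-m+e_1)>m^2/2$. So a generic $U_1$ avoids it for all pairs.

For the last statement, take $m=\lfloor(\GR(v)-179)/8\rfloor\geq\frac1{24}\srk(v)-24$. If $m\geq34$ we apply the first statement, and otherwise the claimed bound is negative.
\end{proof}

\section{The border subrank of tight tensors}
In this section $d=3$ and $v$ is tight. We index the bases by integers so that $a+b+c=0$ for all $(a,b,c)\in S=\supp(v)$. Two distinct elements of $S$ are {\em neighbors} if they agree in some coordinate. They then agree in exactly one coordinate.

We will combine Strassen's quadratic weights \cite{Strassen87} with random hashing, as used in \cite{CW,Strassen91,KSS}. Those hashing arguments apply to regular parts of the support of a Kronecker power. To treat an arbitrary support, we must select its elements with different probabilities. The following choice of a dual solution allows us to do this with a single $1$-parameter subgroup.

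\subsection{A special solution of the dual program}
By linear programming duality, $\rk^T(v)$ is the maximum of $\sum_{s\in S}y(s)$ subject to
\begin{equation}\label{eq:dual}
y(s)\geq0\quad\mbox{for all $s\in S$},\qquad\sum_{s\in S,\ s_i=j}y(s)\leq1\quad\mbox{for all $i,j$}.
\end{equation}
We call a function of $s$ {\em separable} if it has the form $z_1(s_1)+z_2(s_2)+z_3(s_3)$ with real-valued $z_i$.

\begin{lemma}\label{lem:cubic}
There are an optimal solution $y$ of (\ref{eq:dual}) and a separable function $\ell$ such that $y(s)^2=\max\{\ell(s),0\}$ for all $s\in S$.
\end{lemma}
\begin{proof}
Minimize $\frac13\sum_sy(s)^3$ subject to (\ref{eq:dual}) and $\sum_sy(s)=\rk^T(v)$. All constraints are linear, so the Karush--Kuhn--Tucker conditions hold at the minimum. They state that
$$
y(s)^2=\lambda-\sum_{i=1}^3x(i,s_i)+\zeta(s),\qquad\zeta(s)\geq0,\qquad\zeta(s)y(s)=0
$$
for suitable real multipliers. Take $\ell(s)=\lambda-\sum_ix(i,s_i)$.
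\end{proof}

\subsection{A random degeneration}

\begin{theorem}\label{theo:tight}
If $v$ is a tight tensor of order three, then
$$
\bQ(v)\geq\tfrac1{10}\rk^T(v)\geq\tfrac1{10}\rk^G(v)\geq\tfrac1{15}\srk(v).
$$
\end{theorem}
\begin{proof}
By Theorem~\ref{theo:known}(a) and (\ref{eq:D1}), only the first inequality needs a proof. Take $y$ and $\ell$ from Lemma~\ref{lem:cubic}. Choose $\omega,\xi,\eta\in\R/\Z$ independently and uniformly, and define functions with values in $[0,1)$ by
$$
h_1(a)=\{a\omega+\xi\},\qquad h_2(b)=\{b\omega+\eta\},\qquad h_3(c)=\{-c\omega+\xi+\eta\}.
$$
The function
$$
W(a,b,c)=2h_1(a)^2+2h_2(b)^2-h_3(c)^2-\tfrac1{25}\ell(a,b,c)
$$
is separable. Call $s=(a,b,c)\in S$ {\em admissible} if $h_1(a)<\frac12$ and $h_2(b)<\frac12$. In that case $h_3(c)=h_1(a)+h_2(b)$, so
$$
W(s)=\big(h_1(a)-h_2(b)\big)^2-\tfrac1{25}\ell(s).
$$
Call $s$ {\em active} if it is admissible and $W(s)<0$. By Lemma~\ref{lem:cubic}, an admissible $s$ is active exactly when $|h_1(a)-h_2(b)|<y(s)/5$. The pair $(h_1(a),h_2(b))$ is uniform on $[0,1)^2$. Computing the area of a diagonal strip in $[0,\frac12)^2$, we get
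$$
\Pr(\mbox{$s$ is active})=\frac{y(s)}5-\frac{y(s)^2}{25}.
$$

Let $s'=(a',b',c')$ be a neighbor of $s$. We bound the probability that $s'$ is active, given values of $h_1(a)$ and $h_2(b)$ for which $s$ is active.
\begin{itemize}
\item Suppose that $a'=a$. The map $(\omega,\xi,\eta)\mapsto(h_1(a),h_2(b),h_2(b'))$ is an endomorphism of $(\R/\Z)^3$ with determinant $\pm(b-b')\neq0$, so it preserves the uniform measure. Thus $h_2(b')$ is still uniform, and the probability is at most $2y(s')/5$.
\item If $b'=b$, the same argument gives the bound $2y(s')/5$.
\item If $c'=c$, then $h_1(a')$ is still uniform for the same reason, and $h_3(c)$ is fixed. An active $s'$ satisfies $|2h_1(a')-h_3(c)|<y(s')/5$. So the probability is at most $y(s')/5$.
\end{itemize}
In each case, at most two values of the remaining uniform variable make $s'$ active with $W(s')=W(s)$. So almost surely, active neighbors have different values of $W$.

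By (\ref{eq:dual}), the neighbors of $s$ in a given coordinate have total $y$-weight at most $1-y(s)$. So the expected number of unordered pairs of active neighbors is at most
$$
\frac12\sum_{s\in S}\frac{y(s)}5\cdot\frac{2+2+1}5\,\big(1-y(s)\big)=\sum_{s\in S}\frac{y(s)-y(s)^2}{10}.
$$
Let $D$ be the set of active $s$ such that $W(s)<W(s')$ for all active neighbors $s'$. Each pair of active neighbors excludes only one of its members from $D$. So the expected size of $D$ is at least
$$
\sum_{s\in S}\Big(\frac{y(s)}5-\frac{y(s)^2}{25}-\frac{y(s)-y(s)^2}{10}\Big)\geq\frac1{10}\sum_{s\in S}y(s)=\frac1{10}\rk^T(v).
$$
Fix an outcome with $|D|\geq\frac1{10}\rk^T(v)$. No two elements of $D$ are neighbors.

Restrict $v$ to the basis vectors that occur in $D$. This gives a tensor $v'$ of size $|D|\times|D|\times|D|$ whose support $S'\supseteq D$ consists of admissible elements. For $s\in S'$, let $\widehat s$ be the element of $D$ with the same first coordinate. The function $W'(s)=W(s)-W(\widehat s)$ is separable, because $W(\widehat s)$ depends only on $s_1$. It vanishes on $D$. It is positive on $S'\setminus D$: for active $s$ this is the definition of $D$, and for the other $s$ we have $W(s)\geq0>W(\widehat s)$.

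These equalities and strict inequalities are homogeneous and linear in the values $z_i(j)$ of a separable function, with integer coefficients. As they have a real solution, they have an integer solution. Multiply the basis vector $[j]$ of the $i$-th factor by $t^{z_i(j)}$, and let $t\to0$. Then $v'$ tends to a tensor with support $D$, which is equivalent to the unit tensor of size $|D|$.
\end{proof}

\section{Application to the Cap Set Problem}
Let $K=\F_3$, and let $f_{n,i}$ be the number of vectors in $\{0,1,2\}^n$ with sum $i$.

\begin{corollary}\label{cor:cap}
If $3$ divides $n$, then $\bQ(u^{\boxtimes n})\geq\frac1{10}f_{n,2n/3}$. For all large such $n$ we have
$$
0.052\,\frac{\theta^n}{\sqrt n}\leq\bQ(u^{\boxtimes n})\leq\rk^G(u^{\boxtimes n})\leq2.496\,\frac{\theta^n}{\sqrt n}.
$$
For arbitrary $n$, both $\bQ(u^{\boxtimes n})$ and $\rk^G(u^{\boxtimes n})$ are $\Theta(\theta^n/\sqrt n)$.
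\end{corollary}
\begin{proof}
As a trilinear form on $K[\sigma]/(\sigma^3-1)$, the tensor $u$ sends $(f,g,h)$ to the coefficient of $\sigma^0$ in $fgh$. Put $t=\sigma-1$, so that $t^3=0$. The same number is then the coefficient of $t^2$ in $(1-t+t^2)fgh$. Since $1-t+t^2$ is a unit, $u$ is equivalent to $P_3$. So $u^{\boxtimes n}$ is tight, with support
$$
S=\{(a,b,c)\in(\{0,1,2\}^n)^3\mid a+b+c=(2,\dots,2)\}.
$$

Suppose that $3$ divides $n$ and $0\leq k\leq n/3$. Let $S_k\subseteq S$ consist of the triples in which each of the three permutations of $(1,1,0)$ occurs in $k$ positions, and each of the three permutations of $(2,0,0)$ occurs in $\frac n3-k$ positions. Let $A_k$ be the set of vectors with $2k$ ones and $\frac n3-k$ twos. Each of the three projections maps $S_k$ onto $A_k$, and its fibers have equal size by symmetry. The sets $A_k$ partition the vectors with sum $2n/3$. So putting $y=|A_k|/|S_k|$ on $S_k$, and $y=0$ elsewhere, gives a solution of (\ref{eq:dual}) with value $f_{n,2n/3}$. The first claim now follows from Theorem~\ref{theo:tight}.

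For $n$ divisible by $3$, the estimates in \cite{Jiang} show that $f_{n,2n/3}\sim(0.522\ldots)\theta^n/\sqrt n$, and that Derksen's upper bound for $\rk^G(u^{\boxtimes n})$ is asymptotic to $(2.495\ldots)\theta^n/\sqrt n$. This proves the second claim. The last one follows because both ranks are nondecreasing in $n$.
\end{proof}

\section{Conclusion and further directions}
Over every perfect field, the $G$-stable rank is determined exactly by slice decompositions on one side and by semi-stable restrictions on the other. For tight tensors of order three, it also determines the border subrank up to a factor $10$. Corollary~\ref{cor:cap} gives no new bound for cap sets themselves. It shows that a bound $o(\theta^n/\sqrt n)$ has to use more than the border subrank of $u^{\boxtimes n}$.

Several questions remain. We have not bounded the number $k$ in Theorem~\ref{theo:max}. We do not know whether $\ssrk(v)\geq c_d\rk^G(v)$ for some $c_d>0$ when $d\geq4$, or whether $\ssrk(v)\geq(1-o(1))\rk^G(v)$ when $d=3$. The best constant in the inequality $\bQ(v)\geq c\rk^G(v)$ for tight tensors is also open. It lies between $\frac1{10}$ and $\frac23$, where the upper bound comes from $P_2$.

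\end{document}
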